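\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The Quantum Communication Cost of Selfishness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how much more selfish players must communicate than obedient ones. With classical messages the gap can be exponential. Rubinstein and Zhou showed that quantum messages avoid this blow-up for a seller facing one buyer, if communication is counted in expectation and the seller may impose large fines. We give two sets of results.

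We first show that, in expected communication, incentives are essentially free for any number of players. Take any Bayesian or ex-post incentive compatible (IC) mechanism for $k$ players, whose outcome obedient players can sample with $K$ bits or qubits. We implement it among selfish players with $K+k+1$ qubits in expectation. The protocol is $\eps$-IC for any desired $\eps>0$, and exactly IC if the mechanism is strictly IC. As an application, we obtain nearly revenue-optimal auctions for $k$ unit-demand bidders and $n$ items whose communication is logarithmic in $n$. Classical auctions need $\Omega(n)$ bits.

We then show that shared entanglement can replace the fines. We construct a class of unit-demand valuations with the following properties:
\begin{itemize}
\item For every prior on the class, an exactly IC and exactly revenue-optimal auction uses shared entanglement, $\mathrm{polylog}(n)$ bits in the worst case, and no fines.
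\item For some prior on the class, earning a $1\%$ share of the optimal revenue without shared entanglement takes $\Omega(n^{0.99})$ qubits in the worst case, even with exponentially large fines.
\end{itemize}
The main tool is an entanglement-assisted interactive proof that verifies \emph{every} function of an encoded input with polylogarithmic communication and one query.
\end{abstract}

\section{Introduction}

A protocol for a mechanism has two jobs. It must find the right outcome, and it must leave no player with a reason to deviate. Fadel and Segal~\cite{FS09} asked how much communication the second job adds to the first, and named the difference the \emph{communication cost of selfishness}.

Asking every player for his full type takes care of incentives, but can take exponentially longer than necessary. A shorter protocol opens new ways to cheat. A player can send messages that no type would send. He can bias the coins that he is supposed to toss. He can also decide which type to imitate after hearing something about the others.

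Classically, preventing this is expensive. The cost of selfishness can be exponential for Bayesian incentive compatibility (IC)~\cite{FS09} and for deterministic ex-post IC~\cite{DR21,RSTWZ21}. It can be exponential even for randomized protocols with expected communication and unbounded payments. For example, a unit-demand buyer can name one of $n$ items with $\log n$ bits, yet earning a constant fraction of the optimal revenue from him can take $\Omega(n)$ bits~\cite{RZ21}.

Rubinstein and Zhou~\cite{RZ23} found that $O(\log n)$ qubits suffice, in expectation, in this last example. More generally, they gave nearly optimal $O(\log B)$-qubit auctions for one buyer and $B$ possible bundles. Their result suggests a much broader question:
\begin{quote}
Does quantum communication eliminate the cost of selfishness?
\end{quote}
Two barriers stand between their theorem and an answer.
\begin{itemize}
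\item \textbf{Single-player barrier.} Their buyer encodes one lottery in one message, and there is no other player for him to learn about. They leave general mechanisms for future work.
\item \textbf{Large-fines barrier.} Their protocol occasionally runs for a long time and threatens a large fine. They prove that this is necessary when the parties start unentangled: for unit-demand buyers, the expected communication times the largest payment must be $\Omega(n)$.
\end{itemize}
We remove the first barrier in general, and show that prior entanglement can break the second.

\subsection{Our Contributions}

\subsubsection{Expected Quantum CC with Many Players}

Our main result compiles any protocol for obedient players into one for selfish players. Throughout, $k$ players talk to a trusted mediator, values lie in $[0,1]$, and the players' types take $b$ bits in total to write down.

\begin{theorem}[Incentives are free -- short version]\label{thm:main}
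Consider a Bayesian IC or ex-post IC mechanism whose outcome can be sampled by obedient players with $K$ bits or qubits. For every $\eps>0$, it is implemented by a quantum protocol that is $\eps$-IC in the same sense and uses at most $K+k+1$ qubits in expectation. If the mechanism is strictly IC, the protocol can be made exactly IC.
\end{theorem}

The protocol for obedient players may be interactive, and it need not compute payments. The extra $k$ qubits only tell each player whether he is done. The overhead depends neither on $\eps$ nor on $b$.

The caveat is the one in~\cite{RZ23}: with small probability, the protocol reveals the types and makes large transfers. If the mechanism's payments are bounded by $1$, the transfers of the $\eps$-IC protocol are $O(k(K+b)/\eps)$. By the lower bound of~\cite{RZ23}, large transfers cannot be avoided in general.

A variant of the protocol preserves the whole direct-revelation game, and not just one equilibrium.

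\begin{theorem}[A revelation principle without the communication -- short version]\label{thm:revelation}
Consider any mechanism whose outcome can be sampled by obedient players with $K$ qubits. It is implemented by a quantum protocol with $K+k+1$ qubits in expectation, in which every strategy is either strictly dominated or acts, up to arbitrarily small error, like a report chosen at random before the protocol starts.
\end{theorem}

So if the mechanism is dominant-strategy IC, honest play is a near-best response to all undominated strategies of the others. This is weaker than dominance against arbitrary opponents, which we do not claim.

Theorem~\ref{thm:main} also extends the exponential quantum advantage to auctions with competing bidders.

\begin{theorem}[Many unit-demand bidders]\label{thm:revenue}
Let $k$ unit-demand bidders have values in $\{0,1/G,\dots,1\}$ for $n$ items. The priors are independent across bidders and arbitrarily correlated across items. For every $\eps\in(0,1)$ there is an exactly Bayesian IC and interim individually rational quantum protocol whose revenue is within $\eps$ of optimal. It uses $O(k^2\log(knG/\eps))$ qubits in expectation, and its transfers are $\mathrm{poly}(k,n,G,1/\eps)$.
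\end{theorem}

\subsubsection{Worst-Case Quantum CC with Shared Entanglement}

Next we let a seller and one buyer share EPR pairs before the buyer learns his type. This can give an exponential advantage with worst-case communication, exact optimality and no fines.

\begin{theorem}[Entanglement replaces fines]\label{thm:entangled}
For all constants $\delta,\beta>0$ and infinitely many $n$, there is a class of unit-demand valuations over $n$ items with the following properties.
\begin{enumerate}
\item Every prior on the class has an exactly IC, exactly revenue-optimal protocol that uses shared entanglement and $\mathrm{polylog}(n)$ classical bits in the worst case. No payment exceeds the largest value in the class, and an honest buyer never pays more than his value for what he receives.
\item For some prior on the class, consider any IC and individually rational protocol without shared entanglement that earns a $\delta$-fraction of the optimal revenue. If its payments are at most $2^n$, it uses $\Omega(n^{1-\beta})$ qubits in the worst case. If its payments are $O(1)$, it uses $\Omega(n^{1-\beta})$ qubits even in expectation.
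\end{enumerate}
\end{theorem}

The class is constructed for this purpose, and the protocol consumes exponentially many EPR pairs. The proof rests on the following statement, which does not involve incentives.

\begin{theorem}[Verifying every function -- short version]\label{thm:verify}
For every function $g$ on $\{0,1\}^N$, claims of the form $g(x)=c$ have an entanglement-assisted interactive proof with $\mathrm{polylog}(N)$ communication, perfect completeness and arbitrarily small constant soundness error. The verifier reads one symbol of a fixed polynomial-length encoding of $x$.
\end{theorem}

\subsection{Key Takeaway: Auditing in Superposition}

A classical audit can establish that a transcript is possible for the type that a player eventually declares. That is enough for a deterministic protocol computing an ex-post IC rule. It cannot establish that he tossed his coins fairly, or that he would have declared the same type after different messages. Both are statements about runs that did not happen.

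A quantum audit sees those runs, as branches of one pure state. A player who biases a coin, or who lets his declared type depend on what he heard, changes this state. A single projection tests for both.

\subsection{Additional Related Works}

The closest work is~\cite{RZ23}, from which we take the idea of a rare quantum spot-check backed by a fine. What is new in Part~\ref{part:expected} is a check of an entire interactive strategy, and a correction to the payments that makes the equilibrium exact. Related tests appear in cheat-sensitive cryptography~\cite{ATVY00,HK04}, in quantum private queries~\cite{GLM08}, and in the definition of specious adversaries~\cite{DNS10}. Replacing a payment by an unbiased estimate is a familiar device~\cite{APTT03,BKS15,DR21}, and so is strong truthfulness~\cite{FKKV13}. Classical lower bounds for dominant strategies appear in~\cite{RSTWZ21,DRV22,Qiu26}.

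Theorem~\ref{thm:revenue} combines our compiler with standard tools: virtual welfare maximization~\cite{CDW12}, sampling to shorten public randomness~\cite{New91}, and matching types to surrogates~\cite{HKM11,BH11,DW12}.

In Part~\ref{part:worst}, the check of a quadratic form at a secret point on a line comes from zero-knowledge proofs~\cite{DIO21,YSWW21}. Drawing long questions from EPR pairs and testing them in a conjugate basis is reminiscent of introspection~\cite{NW19}. Verification against one value of a low-degree extension is standard~\cite{LFKN92,CTY11}. Raz~\cite{Raz05} showed that every language has an interactive proof with trusted quantum advice. In his setting the verifier knows the input, whereas ours reads one symbol of it and need not trust the shared state. Our lower bound adapts the counting arguments of~\cite{RZ21,RZ23}.

\subsection{Organization}

Sections~\ref{sec:quantum}--\ref{sec:model} give background and the model, and Section~\ref{sec:overview} outlines the proofs. Part~\ref{part:expected} treats expected communication and proves Theorems~\ref{thm:main}--\ref{thm:revenue}. Part~\ref{part:worst} treats worst-case communication and proves Theorems~\ref{thm:entangled} and~\ref{thm:verify}. Both parts depend on the preliminaries but not on each other.

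\section{Preliminaries I: Quantum}\label{sec:quantum}

Registers are finite-dimensional and logarithms are base $2$. We purify all operations, so parties apply isometries, keep their coins in superposition, and defer their measurements. If $\psi,\psi'$ are unit vectors, the results of any measurement on them are within $\|\psi-\psi'\|$ in total variation distance.

\paragraph{Strategies and environments.}
Consider a player with a fixed \emph{schedule}: in round $t\le T$ he receives a register $X_t$ and returns a register $Y_t$, for a total of $K$ qubits. His \emph{strategy} is a sequence of isometries $W_{t-1}\otimes X_t\to W_t\otimes Y_t$, where $W_0=\mathbb C$ and the other workspaces are arbitrary. His \emph{environment} is everything he talks to. It starts unentangled with him, also acts by isometries, and ends with a register $R$.

Expanding each message in the computational basis~\cite{Yao93} writes the final state as
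\begin{equation}\label{eq:expand}
\sum_{x,y} e_{x,y}\otimes w_{x,y}\ \in\ R\otimes W_T .
\end{equation}
Here $x$ and $y$ range over the strings of incoming and outgoing messages. The vector $w_{x,y}$ depends only on the strategy, and $e_{x,y}$ only on the environment. Each is the image of a unit vector under a product of contractions, so it has norm at most $1$. There are only $2^K$ vectors $w_{x,y}$. Hence the player can \emph{compress} his final workspace into $K$ qubits, by a map that does not depend on the environment.

\paragraph{The EPR environment.}
This environment sends halves of fresh EPR pairs as its messages and stores everything else. It has $e_{x,y}=d^{-1/2}\ket{x,y}$, where $d\le 2^K$ is the number of strings $x$. The resulting final state $J$ is the Choi state of the strategy (see~\cite{GW07}).

\begin{lemma}\label{lem:choi}
For every environment there is a linear map $\Lambda$ with $\|\Lambda\|\le 2^K$ such that, for every strategy, the final state is $(\Lambda\otimes I)J$.
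\end{lemma}
\begin{proof}
Set $\Lambda\ket{x,y}=\sqrt d\,e_{x,y}$ and use~\eqref{eq:expand}. The Frobenius norm of $\Lambda$ is at most $\sqrt{d\,2^K}\le 2^K$.
\end{proof}

\section{Preliminaries II: Mechanism Design}\label{sec:md}

There are $k$ risk-neutral players with quasilinear utilities and a finite set $O$ of outcomes. Player $i$ has a finite set $V_i$ of types, each a valuation $O\to[0,1]$. We write $v(\nu)$ for the expected value of a distribution $\nu$ on $O$, and put $b=\sum_i\lceil\log|V_i|\rceil$. A \emph{mechanism} $(f,p)$ maps each profile of reports to a distribution $f$ on $O$ and to payments $p_1,\dots,p_k$.

Let $\bar f_i(r)$ and $\bar p_i(r)$ be the outcome distribution and the expected payment when player $i$ reports $r$ and the others report their types $v_{-i}$. In the \emph{Bayesian} setting, these are averaged over $v_{-i}$ drawn from a product prior. In the \emph{ex-post} setting $v_{-i}$ is fixed, and every condition is required for all $v_{-i}$. Type $v$ gets utility
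\[
u_v(r)=v(\bar f_i(r))-\bar p_i(r)
\]
from reporting $r$. The mechanism is \emph{individually rational} (IR) if always $u_v(v)\ge0$.

\begin{definition}
A mechanism is \emph{$(\alpha,\eps)$-IC} if $u_v(v)-u_v(r)\ge \alpha\|v-r\|_\infty^2-\eps$ for all $i$ and all $v,r\in V_i$.
\end{definition}

Ordinary IC means $(0,0)$-IC. Since $\|v-r\|_\infty\le1$, an IC mechanism is $(\eps,\eps)$-IC for every $\eps>0$. Since type sets are finite, a strictly IC mechanism is $(\alpha,0)$-IC for some $\alpha>0$.

\paragraph{Revenue maximization.}
A unit-demand bidder has a value for each item. Following~\cite{RZ23}, we allocate at most one item to such a bidder. We write $\Rev$ for the largest expected revenue of a Bayesian IC and IR mechanism with nonnegative payments.

\section{Quantum Communication Model with Strategic Players}\label{sec:model}

Each player has a private quantum channel to a trusted mediator, and observes nothing but his type and the messages on this channel. Local computation is free and exact. A \emph{protocol} consists of the mediator's strategy, which ends with an outcome and payments, and a \emph{suggested strategy} for each type of each player. Its communication is the total number of qubits sent.

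\paragraph{Cooperative protocols.}
A \emph{cooperative protocol for $f$} has a fixed schedule, in which player $i$ exchanges $K_i$ qubits and $K=\sum_iK_i$. When all players follow their suggested strategies, its outcome has distribution $f(v_1,\dots,v_k)$. It has no payments and need not satisfy any incentive constraint. Classical protocols with private coins are a special case. A blackboard protocol fits this format at the cost of a factor $2k$.

\paragraph{Incentive compatible protocols.}
A protocol \emph{implements} $(f,p)$ if the suggested strategies produce the distribution $f$ on every type profile, and give each type $v$ of player $i$ the expected payment $\bar p_i(v)$. It is \emph{$\eps$-IC} if no type gains more than $\eps$ from any other quantum strategy while the other players follow their suggested strategies. As above, their types are drawn from the prior in the Bayesian setting, and are arbitrary but fixed in the ex-post setting. In Part~\ref{part:expected}, transfers may go in either direction.

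\paragraph{Auction protocols.}
Part~\ref{part:worst} uses the model of~\cite{RZ23}. There is one buyer, and the mediator is the seller. They alternate in sending single qubits until the seller stops, which happens with probability $1$. Payments are nonnegative. In an \emph{entanglement-assisted} protocol, they also share a state that does not depend on the type.

\section{Technical Overview}\label{sec:overview}

\subsubsection*{Technical highlights: making any protocol IC}
The mediator almost always runs the cooperative protocol unchanged. Occasionally, and without warning, she connects one player to a coherent simulation of everybody else. She then asks for his type and his workspace, and tests whether the joint state is the one that this type would have produced. A strategy that passes is close to a mixture of honest strategies, where the mixture is chosen before the first message.

This leaves a gap. A deviation of amplitude $d$ can gain order $d$, but is caught only with probability of order $d^2$. To close the gap, the mediator uses the \emph{reported} valuation to charge the player for whatever he gained. A truthful reporter then gains nothing. If his report is off by $s$, he gains $O(sd+d^2)$. He also loses $\alpha s^2$ from the misreport and a large multiple of $d^2$ in fines, and these two losses dominate.

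\subsubsection*{Technical highlights: verifying every function}
Suppose the prover knows a long vector $a$. On his half of the state $\sum_z\ket z\ket z$ he computes the single field element $\ip za$, and sends it without measuring. If the verifier measures in the computational basis, she obtains a linear claim about $a$. If she measures in the Fourier basis, she obtains a point $y+\lambda a$, where the prover knows $y$ but not $\lambda$. This lets her check a quadratic claim about $a$.

Whenever the linear claim would have been true, $\lambda$ really is hidden. So the verifier can trade a quadratic claim for a linear one. Applied to the vector of low-degree monomials of $x$, this halves the degree of a claim about $x$. After $\log N$ steps, an arbitrary function has become linear.

\subsubsection*{Technical highlights: entanglement instead of fines}
Our buyer wants the items that lie on the graph of a polynomial. He proves to the seller which price applies to him. The proof ends with a claimed point on the graph. The seller cannot check this point, so she sells it to him. A buyer who lied about the price almost surely receives an item he does not want.

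\part{Expected communication}\label{part:expected}

\section{Auditing a Strategy}\label{sec:audit}

Fix a cooperative protocol $\Pi$ with purified suggested strategies. We extend each player's schedule by one incoming bit, \textsc{stop} or \textsc{reveal}. After \textsc{reveal}, player $i$ sends a report $r\in V_i$ and a register $W$ of $K_i$ qubits. A string that encodes no type is read as a fixed default type. The suggested response is the true type together with the compressed workspace. A general response is any isometry from the workspace to the report, $W$, and a register that the player keeps.

\begin{definition}[Audit]
Let $\cE$ be an environment for player $i$. Let $\psi_r\in R\otimes W$ be the final state of $\cE$ with the suggested strategy of type $r$, after compression. To \emph{audit $i$ against $\cE$}, the mediator plays the role of $\cE$ herself, without measuring, and then sends \textsc{reveal}. She measures the report $r$ and tests whether $R\otimes W$ is in the state $\psi_r$.
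\end{definition}

A suggested strategy passes every audit with certainty. The next lemma is a robust converse.

\begin{lemma}[Audit lemma]\label{lem:audit}
Suppose a strategy fails the audit against $\cE$ with probability $\eta$. Let $\psi$ be the joint state just after its response. There are a distribution $\mu$ on $V_i$ and unit vectors $\gamma_r$ such that
\[
\psi^*=\sum_r\sqrt{\mu(r)}\,\ket r\otimes\psi_r\otimes\gamma_r
\qquad\text{satisfies}\qquad \|\psi-\psi^*\|^2\le2\eta .
\]
If $\cE$ is the EPR environment, then the same $\mu$ and $\gamma_r$ work in every environment, with the bound $2\cdot4^{K_i}\eta$.
\end{lemma}
\begin{proof}
Passing corresponds to the projector $P=\sum_r\ket r\bra r\otimes\psi_r\psi_r^\dagger\otimes I$, so $\|P\psi\|^2=1-\eta$. Every unit vector in the range of $P$ has the stated form. Take $\psi^*=P\psi/\|P\psi\|$, or any unit vector in the range if $\eta=1$. Then $\|\psi-\psi^*\|^2=2-2\sqrt{1-\eta}\le2\eta$.

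For the last claim, apply the map $\Lambda$ of Lemma~\ref{lem:choi}. It acts on $R$ alone, so it commutes with the response and with compression. It therefore sends $\psi$ and every $\psi_r$ to their counterparts in the new environment. It stretches distances by at most $2^{K_i}$.
\end{proof}

Measuring the report and $R$ in the state $\psi^*$ gives the same distribution as the following behavior: draw $r\sim\mu$ \emph{before the first round}, and then follow the suggested strategy of type $r$.

\section{IC Quantum Protocols for General Mechanisms}\label{sec:compiler}

We may assume $K+b\ge1$. Theorem~\ref{thm:main} follows from the next statement and the observations after the definition of $(\alpha,\eps)$-IC.

\begin{theorem}[Full version of Theorem~\ref{thm:main}]\label{thm:main-full}
Let $(f,p)$ be $(\alpha,\eps)$-IC, in the Bayesian or the ex-post sense, with $0<\alpha\le1$ and $\eps\ge0$. Let $\Pi$ be a cooperative protocol for $f$ with $K$ qubits. Then $(f,p)$ is implemented by a protocol that is $\eps$-IC in the same sense. Under all strategies, its expected communication is at most $K+k+1$ and its transfers are $O\big(k(K+b)(\|p\|_\infty+1/\alpha)\big)$.
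\end{theorem}

\subsection{Quantum Protocol}

\paragraph{Mediator's strategy.}
Let
\[
\delta=\frac1{(k+1)(K+b)},\qquad \Phi=\frac{12}{\alpha\delta}.
\]
The mediator secretly chooses one of the following modes.
\begin{itemize}
\item \textbf{Run}, with probability $1-(k+1)\delta$. She executes $\Pi$, adopts its outcome $o$, and sends \textsc{stop} to everyone. There are no payments.
\item \textbf{Bill}, with probability $\delta$. She executes $\Pi$, adopts its outcome $o$, and sends \textsc{reveal} to everyone. Player $i$, who reports $r_i$, pays
\begin{equation}\label{eq:bill}
\frac{1-k\delta}{\delta}\Big(\bar p_i(r_i)+r_i(o)-r_i(\bar f_i(r_i))\Big).
\end{equation}
In the ex-post setting, $\bar f_i$ and $\bar p_i$ are evaluated at the other players' reports.
\item \textbf{Audit $i$}, with probability $\delta$ for each $i$. She first takes every other player through his schedule with all-zero messages, sends him \textsc{reveal}, and records his report. She then audits $i$ against the environment $\cE_i$ that consists of the mediator of $\Pi$ and the suggested strategies of the other players. In the ex-post setting, their simulated types are their reports. In the Bayesian setting, their simulated types are a fresh purified sample from the prior. Finally she runs the direct mechanism $(f,p)$ on all the reports, and adds a fine of $\Phi$ to the payment of $i$ if he failed.
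\end{itemize}

\paragraph{Players' suggested strategies.}
Each player follows his purified strategy from $\Pi$ and gives the suggested response to \textsc{reveal}. The outcome then has distribution $f$ in every mode, and nobody is fined. The last two terms in~\eqref{eq:bill} cancel in expectation. So type $v$ of player $i$ pays $(1-k\delta)\bar p_i(v)+k\delta\,\bar p_i(v)=\bar p_i(v)$ in expectation, and the protocol implements $(f,p)$.

\paragraph{$\eps$-IC.}
Fix player $i$, his type $v$ and an arbitrary strategy, and let the others follow their suggested strategies. In the ex-post setting, also fix their types. Let $\eta$ be the probability that $i$ fails the audit against $\cE_i$.

Consider the $k$ audit modes first. The others report truthfully. In the Bayesian setting, the report of $i$ is independent of their types, because the messages he receives are. So in each of these modes his utility before fines is an average of numbers $u_v(r)$, and is at most $u_v(v)+\eps$. His expected fine over the whole protocol is $\delta\Phi\eta$.

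Now consider the other two modes. The outcome has the same distribution in both, since it is determined before the last bit is sent. Let $(o,r)$ be the outcome and the report of $i$ in the bill mode. By~\eqref{eq:bill}, the two modes together contribute
\[
(1-k\delta)\,\E\big[v(o)-r(o)+r(\bar f_i(r))-\bar p_i(r)\big]
=(1-k\delta)\,\E\big[u_v(r)+h(o,r)\big]
\]
to his utility, where
\[
h(o,r)=(v-r)(o)-(v-r)(\bar f_i(r)),\qquad |h(o,r)|\le2\|v-r\|_\infty\le2 .
\]
Put $s^2=\E\|v-r\|_\infty^2$. By $(\alpha,\eps)$-IC,
\begin{equation}\label{eq:loss}
\E\,u_v(r)\le u_v(v)+\eps-\alpha s^2 .
\end{equation}

It remains to bound $\E\,h$. The environment $\cE_i$ is an exact simulation of what $i$ faces in the bill mode. So $(o,r)$ is distributed as the result of measuring the state $\psi$ of Lemma~\ref{lem:audit}, where $o$ is read from $R$ as in $\Pi$. Let $H$ be the observable that takes the value $h(o,r)$. Then $\|H\|\le2$ and $\|H\psi\|\le2s$.

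In the state $\psi^*$, the outcome conditioned on $r$ has distribution $\bar f_i(r)$. Hence $\bra{\psi^*}H\ket{\psi^*}=0$. Write $\psi^*=\psi-\Delta$ and $d=\|\Delta\|$, so that $d^2\le2\eta$. Expanding gives
\begin{equation}\label{eq:gain}
\E\,h=\bra\psi H\ket\psi=2\,\mathrm{Re}\bra\Delta H\ket\psi-\bra\Delta H\ket\Delta\le4ds+2d^2 .
\end{equation}
Since $\alpha\le1$,
\[
-\alpha s^2+4ds+2d^2\le\frac{4d^2}{\alpha}+2d^2\le\frac{12\eta}{\alpha}=\delta\Phi\eta .
\]
Adding up all modes with~\eqref{eq:loss} and~\eqref{eq:gain}, the player's utility is at most
\[
u_v(v)+\eps+(1-k\delta)\,\delta\Phi\eta-\delta\Phi\eta\le u_v(v)+\eps .
\]
The suggested strategy earns $u_v(v)$, so the protocol is $\eps$-IC.

\paragraph{Communication complexity.}
Every mode uses $K+k$ qubits up to and including the \textsc{stop} or \textsc{reveal} bits. With probability $(k+1)\delta$, the responses add $K+b$ more. The expectation is $K+k+1$. The bound on transfers follows from~\eqref{eq:bill} and the choice of $\Phi$. This proves Theorem~\ref{thm:main-full}.\qed

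\begin{remark}[Sparing honest players]
The bill mode exposes honest players to rare large transfers. This is unnecessary for $\eps$-IC if $(f,p)$ is IC, its payments lie in $[0,1]$, and $\Pi$ also samples payments in $[0,1]$ with the right expectations. In the Bayesian setting, sampling them costs one bit per player. Replace the bill mode by the run mode, and charge the sampled payments there. By Lemma~\ref{lem:audit}, a deviation gains at most $2\sqrt{2\eta}-\delta\Phi\eta\le2/(\delta\Phi)$, so $\Phi=2/(\delta\eps)$ suffices. All payments are then nonnegative, and honest players pay at most $1$.
\end{remark}

\subsection{Equivalence with Direct Revelation}

Auditing against the EPR environment controls a strategy no matter what the other players do.

\begin{theorem}[Full version of Theorem~\ref{thm:revelation}]
Let $(f,p)$ be any mechanism with $\|p\|_\infty\le1$, and let $f$ have a cooperative protocol with $K$ qubits. For every $\eps>0$, there is a protocol implementing $(f,p)$ with $K+k+1$ qubits in expectation, and a set of \emph{admissible} strategies, such that:
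\begin{enumerate}
\item The suggested strategies are admissible and are never fined. For every type, each inadmissible strategy is strictly dominated by the suggested one.
\item Each admissible strategy of player $i$ has an associated distribution $\mu_i$ on $V_i$. For a suggested strategy, this is the point mass at its type.
\item Under any profile of admissible strategies, the outcome is within $\eps$ in total variation of the outcome of $f$ on independent reports $r_i\sim\mu_i$. Expected payments other than fines are within $2\eps$ of those of $p$.
\end{enumerate}
In particular, if $(f,p)$ is ex-post IC, the suggested strategy is a $6\eps$-best response to every profile of admissible strategies.
\end{theorem}
\begin{proof}
Now let $\delta=1/(2(K+b))$ and $\Phi=6k^24^K/(\delta\eps^2)$. Use the run mode with probability $1-2\delta$. With probability $\delta$ use the bill mode, but charge $(1-\delta)p_i(r)/\delta$, where $r$ is the profile of reports. With probability $\delta$, audit every player against his own EPR environment, run $(f,p)$ on the reports, and fine each failing player $\Phi$. Implementation and the communication bound follow as before.

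The failure probability $\eta_i$ of player $i$ depends only on his own strategy. Call the strategy admissible if $\delta\Phi\eta_i\le3$. Expected utility before fines always lies in $[-1,2]$. So an inadmissible strategy always earns less than $-1$, and the suggested one at least $-1$.

Take $\mu_i$ from Lemma~\ref{lem:audit}. Replace the players one at a time by their honest mixtures $\mu_i$, regarding everyone else as part of the environment. In any mode, the $i$-th replacement changes the joint distribution of the outcome and the reports by at most $2^{K_i}\sqrt{2\eta_i}\le\eps/k$. This gives the third claim.

Utilities before fines are therefore within $3\eps$ of those in the direct mechanism. If that mechanism is ex-post IC, truth-telling is optimal in it against any random reports. Comparing an admissible deviation with the suggested strategy gives the last claim.
\end{proof}

\section{Nearly Optimal Auctions for Many Bidders}\label{sec:revenue}

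We prove Theorem~\ref{thm:revenue}. By Theorem~\ref{thm:main-full}, it suffices to find a strictly IC, nearly optimal mechanism with a short cooperative protocol.

Let $D_i$ be the prior of bidder $i$ and $V_i$ its support. Fix an optimal mechanism. For type $v$ of bidder $i$, let $\pi_i^*(v)\in[0,1]^n$ be his probabilities of receiving each item, $p_i^*(v)\in[0,1]$ his expected payment, and $u_i^*(v)\ge0$ his utility. Set
\[
\theta=\frac{\eps}{4k},\qquad \beta=\frac{\theta\eps}{12k}.
\]

\paragraph{Step 1: approximating the allocation.}
Given weights $w_i(v,j)\in[-1,1]$ for all bidders, types and items, consider the following protocol. Each bidder rounds the weights of his type to multiples of $\beta$, and sends his $k$ heaviest items with their weights. The mediator outputs a maximum-weight matching. Restricting a bidder to these items loses nothing, since the others occupy at most $k-1$ of them. So the matching is within $2k\beta$ of the maximum for the unrounded weights.

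Hence the allocation probabilities $\pi$ of this protocol satisfy
\[
\sum_i\E_{v\sim D_i}\ip{w_i(v,\cdot)}{\pi_i^*(v)-\pi_i(v)}\le2k\beta .
\]
There are finitely many such protocols. By the minimax theorem, one mixture of them satisfies this inequality for all $w$ simultaneously. This says that $\sum_i\E\|\pi_i^*(v)-\pi_i(v)\|_1\le2k\beta$.

Replace the mixture by $M=\lceil n/\beta^2\rceil$ independent samples from it. For each bidder and type, this changes $\pi_i(v)$ by at most $\sqrt{n/M}\le\beta$ in expected $\ell_1$ norm. So we can fix a list of $M$ protocols whose uniform mixture $\pi$ satisfies
\[
\sum_ie_i\le3k\beta,\qquad\text{where } e_i=\E_{v\sim D_i}\|\pi_i^*(v)-\pi_i(v)\|_1 .
\]
The mediator announces a random entry of the list, and the bidders run it.

\paragraph{Step 2: restoring IC.}
Fix a bidder and drop the subscript from $D,\pi,p^*,u^*$. For a type $v$ and a \emph{surrogate} type $s$, let
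\[
\omega(v,s)=\ip v{\pi(s)}-(1-\theta)p^*(s).
\]
Choose $m(v,s)\ge0$ to maximize $\sum m\,\omega$, subject to both marginals of $m$ being at most $D$. Linear programming duality gives $a(v),t(s)\ge0$ with $a(v)+t(s)\ge\omega(v,s)$. Equality holds where $m(v,s)>0$, and $a(v)=0$ whenever $\sum_sm(v,s)<D(v)$.

With probability $m(v,s)/D(v)$, type $v$ plays Step 1 as $s$, keeps the item he wins, and pays $(1-\theta)p^*(s)+t(s)$. With the remaining probability, he plays as a surrogate drawn from the unmatched mass, declines any item, and pays nothing. Declining takes one more bit.

The surrogate has distribution exactly $D$, so every bidder still faces the probabilities $\pi$ from Step 1. Truth-telling gives utility $a(v)\ge0$. Any other report gives an average of zeros and of terms $\omega(v,s)-t(s)\le a(v)$. The mechanism is therefore Bayesian IC and IR.

For its revenue, compare $m$ with the feasible solution that matches each type to itself. The optimal mechanism is IC, so $\omega(v,s)\le u^*(v)+\theta p^*(s)+\|\pi^*(s)-\pi(s)\|_1$. Using $u^*\ge0$,
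\[
\E u^*+\theta\,\E p^*-e_i\ \le\ \sum_{v,s}m(v,s)\,\omega(v,s)\ \le\ \E u^*+\theta\sum_{v,s}m(v,s)\,p^*(s)+e_i .
\]
So the bidder pays at least $(1-\theta)(\E p^*-2e_i/\theta)$. As $\Rev\le k$, the total revenue is at least $\Rev-\theta k-6k\beta/\theta$.

\paragraph{Step 3: making IC strict.}
With probability $\theta$, instead offer a uniformly random item to a uniformly random bidder, at a uniformly random price from $\{(\ell-\frac12)/G:1\le\ell\le G\}$. Any misreport answers at least one such offer wrongly, and loses at least $1/(2G)$ on it. The resulting mechanism is IR and $(\alpha,0)$-IC with $\alpha=\theta/(2knG^2)$. Its revenue is at least $\Rev-2\theta k-6k\beta/\theta=\Rev-\eps$.

\paragraph{Communication complexity.}
The cooperative protocol uses $O(k^2\log(knG/\eps))$ bits. We have $b\le kn\lceil\log(G+1)\rceil$, and each type's expected payment lies in $[0,1]$. Charging each type this expected payment and applying Theorem~\ref{thm:main-full} completes the proof.\qed

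\part{Worst-case communication}\label{part:worst}

\section{Verifying Every Function with Shared Entanglement}\label{sec:verify}

Let $\F$ be a field whose size $q$ is a power of $2$. Fix $S\subseteq\F$ of size $h\ge2$ and an integer $m\ge1$, and let $N=h^m$. Index the bits of $x\in\{0,1\}^N$ by $S^m$. The \emph{low-degree extension} $\hat x:\F^m\to\F$ is the unique polynomial of degree less than $h$ in each variable that agrees with $x$ on $S^m$. A pair in $\F^m\times\F$ is \emph{correct for $x$} if it has the form $(r,\hat x(r))$.

\begin{theorem}[Full version of Theorem~\ref{thm:verify}]\label{thm:verify-full}
For every $g:\{0,1\}^N\to\F$, $c\in\F$ and $t\ge2$, there is an entanglement-assisted protocol between a prover and a verifier that uses $O((t\log N+mh)\log q)$ qubits in the worst case. The verifier has no input, and either rejects or outputs a pair in $\F^m\times\F$. For every $x$:
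\begin{itemize}
\item If $g(x)=c$, a prover who knows $x$ can make the output correct for $x$ with probability $1$.
\item If $g(x)\ne c$, no prover can make the output correct for $x$ with probability more than
\[
\frac{7mh}{q}+\frac{2\lceil\log N\rceil}{t}.
\]
This holds whatever state the two parties share.
\end{itemize}
\end{theorem}

One query to $\hat x$ checks the output. The parameters in Section~\ref{sec:auction} then give Theorem~\ref{thm:verify}.

\subsection{From a Quadratic Claim to a Linear Claim}

Let $\chi(u)=(-1)^{\mathrm{Tr}(u)}$, where $\mathrm{Tr}$ is the trace from $\F$ to $\F_2$. The \emph{Fourier basis} of a register indexed by $\F^D$ consists of the vectors $q^{-D/2}\sum_z\chi(\ip wz)\ket z$ for $w\in\F^D$.

\begin{lemma}[Hiding lemma]\label{lem:hide}
Let $a\in\F^D$, and consider any state of the form $\sum_z\ket z\ket{\ip za}\ket{\beta_z}$. Measure its first two registers in the Fourier basis, with results $w\in\F^D$ and $\lambda\in\F$, and put $y=w+\lambda a$. Then $\lambda$ is uniform, and independent of $y$ and the third register jointly.
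\end{lemma}
\begin{proof}
The unnormalized state left in the third register is
\begin{equation}\label{eq:left}
q^{-(D+1)/2}\sum_z\chi(\ip{w+\lambda a}z)\ket{\beta_z}.
\end{equation}
It depends on $(w,\lambda)$ only through $y$, and $(w,\lambda)\mapsto(y,\lambda)$ is a bijection.
\end{proof}

Let $Q(u)=\sum_{i,j}Q_{ij}u_iu_j$ be a quadratic form on $\F^D$. The prover knows $a$ and claims that $Q(a)=c$. The parties share $t$ copies of $q^{-D/2}\sum_z\ket z\ket z$, each of which is a collection of EPR pairs. Call the verifier's halves $Z_1,\dots,Z_t$.

\paragraph{Protocol implementation.}
\begin{enumerate}
\item For each $j$, the prover applies $\ket z\mapsto\ket z\ket{\ip za}$ to his half of copy $j$, and sends the new register $M_j$.
\item The verifier announces a uniformly random $i\in\{1,\dots,t\}$.
\item The prover measures his half of copy $i$ in the Fourier basis, obtaining $y$. He sends the coefficients $c_0,c_1$ of $1$ and $\lambda$ in the polynomial $\lambda\mapsto Q(y+\lambda a)$.
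\item The verifier measures $Z_i,M_i$ in the Fourier basis, obtaining $w,\lambda$. She rejects unless $Q(w)=c_0+c_1\lambda+c\lambda^2$.
\item For each $j\ne i$, she measures $Z_j,M_j$ in the computational basis, obtaining $z_j,m_j$. The prover learns $z_j$ by measuring his own half. She then announces independent uniform $\rho_j\in\F$. The new claim is
\[
\Big\langle\sum_{j\ne i}\rho_jz_j,\ a\Big\rangle=\sum_{j\ne i}\rho_jm_j .
\]
\end{enumerate}
This uses $O(t\log q)$ qubits, independently of $D$.

\begin{lemma}\label{lem:step}
If $Q(a)=c$ and the prover is honest, the verifier does not reject, and the new claim is true and known to both parties. If $Q(a)\ne c$, then for every prover and every shared state, she reaches a true new claim with probability at most $5/q+2/t$.
\end{lemma}
\begin{proof}
For the honest prover, $\ket{\beta_z}$ is proportional to $\ket z$. By~\eqref{eq:left}, his Fourier measurement returns $y=w+\lambda a$. In characteristic $2$ this means $w=y+\lambda a$. The coefficient of $\lambda^2$ in $Q(y+\lambda a)$ is $Q(a)$, so the check passes. Also $m_j=\ip{z_j}a$ for all $j\ne i$.

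Now suppose $Q(a)\ne c$. Let $\psi$ be the purified global state after step 1. Let $P_j$ project $Z_jM_j$ onto the span of the vectors $\ket z\ket{\ip za}$, and define
\[
\psi_0=\prod_jP_j\,\psi,\qquad \psi_i=(I-P_i)\prod_{j\ne i}P_j\,\psi\quad(1\le i\le t).
\]
These are mutually orthogonal projections of $\psi$, so $\sum_{i\ge0}\|\psi_i\|^2\le1$.

Fix $i$. Let $A_i$ be the prover's isometry in step 3, followed by the projector onto passing step 4. It does not act on $Z_jM_j$ for $j\ne i$. So the probability that step 4 passes and that $m_j=\ip{z_j}a$ for all $j\ne i$ equals $\|A_i(\psi_0+\psi_i)\|^2$.

Lemma~\ref{lem:hide} applies to $\psi_0$, with everything except $Z_iM_i$ as the third register. In that state, $\lambda$ is uniform and independent of $(y,c_0,c_1)$, where $y=w+\lambda a$. Passing requires $\lambda$ to be a root of
\[
Q(y+\lambda a)-c_0-c_1\lambda-c\lambda^2 .
\]
This polynomial has degree exactly $2$, since $Q(a)\ne c$. Hence $\|A_i\psi_0\|^2\le2/q$, and
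\[
\|A_i(\psi_0+\psi_i)\|^2\le\frac4q+2\|\psi_i\|^2 .
\]
The average over $i$ is at most $4/q+2/t$. Finally, if $m_j\ne\ip{z_j}a$ for some $j\ne i$, the new claim is true with probability $1/q$ over the $\rho_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:verify-full}}

Let $a_j(x)$ list the values at $x$ of all multilinear monomials of degree at most $2^j$, including the constant $1$. Every function on $\{0,1\}^N$ is a multilinear polynomial. So $g(x)=c$ is a linear claim about $a_{\lceil\log N\rceil}(x)$.

Each entry of $a_{j+1}(x)$ is a product of two entries of $a_j(x)$. Fixing one such factorization for each entry turns a linear claim about $a_{j+1}(x)$ into a quadratic claim about $a_j(x)$. The protocol above, with fresh EPR pairs, turns that into a linear claim about $a_j(x)$. After $\lceil\log N\rceil$ steps we have a linear claim about $a_0(x)=(1,x)$. It can be written as
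\[
\sum_{u\in S^m}\hat z(u)\,\hat x(u)=c',
\]
where $\hat z$ is the low-degree extension of a vector known to the verifier.

We finish with the sum-check protocol~\cite{LFKN92}. For a polynomial $P$ of degree at most $d$ in each of $m$ variables, it reduces a claim about $\sum_{u\in S^m}P(u)$ to a claim $P(r)=c''$, or rejects. It exchanges $O(md)$ field elements, and the verifier does not access $P$. An honest prover turns a true claim into a true claim. Any prover turns a false claim into a true one with probability at most $md/q$. This bound holds for quantum provers too, since the verifier measures each message and uses fresh coins.

Apply it to $P=\hat z\hat x$, with $d\le2h$. The prover then sends a value $e$, supposedly $\hat x(r)$. The verifier outputs $(r,e)$ if $\hat z(r)e=c''$, and rejects otherwise.

Completeness and the communication bound follow by adding up the steps. If $g(x)\ne c$ and the output is correct for $x$, then some step turned a false claim into a true one. Lemma~\ref{lem:step} holds for every shared state, so it applies conditioned on any history. The total probability is at most
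\[
\Big(\frac5q+\frac2t\Big)\lceil\log N\rceil+\frac{2mh}q .
\]
Since $\lceil\log N\rceil\le mh$, the theorem follows.\qed

\section{Optimal Auctions without Fines}\label{sec:auction}

We prove the first part of Theorem~\ref{thm:entangled}. Fix integers $L>8/\delta$ and $\kappa>1/\beta$, and let $m$ grow. Put $h=m^\kappa$ and $N=h^m$. Let $q$ be the least power of $2$ that is at least $14\cdot2^Lmh$, and let $t=4\cdot2^L\lceil\log N\rceil$. The soundness error in Theorem~\ref{thm:verify-full} is then at most $2^{-L}$.

\paragraph{The valuations.}
The items are the $n=q^{m+1}$ pairs in $\F^m\times\F$. Type $(x,\ell)$, with $x\in\{0,1\}^N$ and $1\le\ell\le L$, values an item at $2^\ell$ if it is correct for $x$, and at $0$ otherwise. Dividing by the constant $2^L$ would normalize the values to $[0,1]$. We have $\log N/\log n\to\kappa/(\kappa+1)$, so $N\ge n^{1-\beta}$ for large $m$.

\paragraph{Optimal revenue.}
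Fix a prior on these types. The types with a given $x$ differ in a single parameter. So no IC and IR mechanism earns more from them than the best posted price for their conditional distribution~\cite{Mye81}. We may take this price to be $2^{g(x)}$ with $g(x)\in\{1,\dots,L\}$. It therefore suffices to sell a valued item at price $2^{g(x)}$ to every type with $\ell\ge g(x)$.

\paragraph{Seller's strategy.}
The buyer may leave at no cost. Otherwise he names $c\in\{1,\dots,L\}$ and pays $2^c$. The two then run the protocol of Theorem~\ref{thm:verify-full} on the claim $g(x)=c$, identifying $1,\dots,L$ with distinct field elements. The buyer receives the output pair as his item, or nothing if the seller rejects.

\paragraph{Buyer's suggested strategy.}
Type $(x,\ell)$ leaves if $\ell<g(x)$. Otherwise he names $g(x)$ and acts as the honest prover. He then receives a valued item with certainty, and pays at most its value. The revenue is exactly optimal.

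\paragraph{IC.}
Condition on the buyer's first message. If he names $c\ne g(x)$, his expected utility is at most $2^L\cdot2^{-L}-2<0$. If he names $g(x)$, it is at most $2^\ell-2^{g(x)}$. If he leaves, it is $0$. The suggested strategy attains the largest of these.

\paragraph{Communication complexity.}
The protocol uses $O((\log^2N+m^{\kappa+1})\log m)=\mathrm{polylog}(n)$ qubits in the worst case. Teleportation replaces each qubit by two classical bits.\qed

\section{Lower Bounds without Shared Entanglement}\label{sec:lower}

We keep the same valuations. Let $K=\lfloor N/3\rfloor$ and $P_0=2^{2^{N/4}}$. For large $m$ we have $P_0\ge2^{n+L}$, and $8/L<\delta$ by the choice of $L$. So the next theorem implies the second part of Theorem~\ref{thm:entangled}.

\begin{theorem}
For large $m$ there is a prior with the following property. Consider an IC and IR protocol without shared entanglement whose payments are at most $P\le P_0$. Suppose that either it always uses at most $K$ qubits, or each type's suggested strategy uses at most $K/(L(1+P))$ qubits in expectation. Then its revenue is at most $(8/L)\Rev$.
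\end{theorem}
\begin{proof}
For $g:\{0,1\}^N\to\{1,\dots,L\}$, let $D_g$ give type $(x,g(x))$ probability $2^{-g(x)}/Z$, where $Z=\sum_x2^{-g(x)}$. By Section~\ref{sec:auction} the seller can extract the entire surplus, so $\Rev(D_g)=2^N/Z$.

Call a seller's strategy \emph{short} if it uses at most $K$ qubits and charges at most $P_0$. For such a strategy, and for $1\le\ell\le L+1$, define
\[
\phi_x(\ell)=\max\Big\{0,\ \sup_\sigma\big(\pi_x(\sigma)-2^{-\ell}p(\sigma)\big)\Big\},\qquad
\Delta_x(\ell)=\phi_x(\ell+1)-\phi_x(\ell).
\]
Here $\sigma$ ranges over the buyer's strategies, $\pi_x(\sigma)$ is the probability of an item that is correct for $x$, and $p(\sigma)$ is the expected payment. The function $\phi_x$ is nondecreasing with values in $[0,1]$. So $\Delta_x(\ell)\ge0$ and $\sum_{\ell=1}^L\Delta_x(\ell)\le1$.

\paragraph{Covering the short strategies.}
Pad each short strategy to the alternating schedule of exactly $K$ qubits. By Lemma~\ref{lem:choi}, there are $2^K\times2^K$ matrices $A_0,\dots,A_n$, depending only on the seller, with the following property. Against a buyer with Choi state $J$, the expected payment is $\bra JA_0\otimes I\ket J$, and item $j$ is allocated with probability $\bra JA_j\otimes I\ket J$. All these matrices have norm at most $4^KP_0$.

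Group the short strategies by rounding the real and imaginary parts of all entries down to multiples of $\xi=1/(4L(n+1)2^K)$. Within a group, each $A_j$ varies by at most $2^{K+1}\xi$ in norm. The set of available states $J$ does not depend on the seller. So within a group $\phi_x(\ell)$ varies by at most $1/(2L)$, and $\Delta_x(\ell)$ by at most $1/L$. The number of groups is at most
\[
(2\cdot4^KP_0/\xi+2)^{2(n+1)4^K}=\exp\big(O(n\,2^{11N/12})\big).
\]

\paragraph{Choosing the prior.}
Pick one strategy from each group, and choose $g$ uniformly at random. For a fixed strategy, the variables $\Delta_x(g(x))$ are independent, lie in $[0,1]$, and have mean at most $1/L$. By Hoeffding's inequality, their average exceeds $2/L$ with probability at most $\exp(-2\cdot2^N/L^2)$. Since $n$ is polynomial in $N$, a union bound gives a function $g$ such that
\begin{equation}\label{eq:avg}
2^{-N}\sum_x\Delta_x(g(x))\le\frac3L\qquad\text{for every short strategy.}
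\end{equation}
Our prior is $D_g$.

\paragraph{Bounding the revenue.}
Take a protocol as in the theorem. If it has not stopped after $K$ qubits, stop it, allocate nothing and charge $P$. This gives a short strategy; let $\phi$ and $\Delta$ refer to it. By Markov's inequality, a suggested strategy is interrupted with probability at most $\tau=1/(L(1+P))$.

Fix $x$ and let $\ell=g(x)$. In the original protocol, let the suggested strategy of type $(x,\ell)$ win a valued item with probability $\pi$ and pay $p_x$ in expectation. Interruption helps no strategy, so IC and IR give
\[
\phi_x(\ell)\le\pi-2^{-\ell}p_x .
\]
Playing the same strategy in the interrupted protocol gives
\[
\phi_x(\ell+1)\ge\pi-2^{-\ell-1}p_x-(1+P)\tau .
\]
Subtracting, $2^{-\ell}p_x\le2\Delta_x(\ell)+2/L$. By~\eqref{eq:avg}, the revenue is
\[
\frac1Z\sum_x2^{-g(x)}p_x\le\frac{2^N}Z\cdot\frac8L=\frac8L\,\Rev(D_g).\qedhere
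\]
\end{proof}

\end{document}
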